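\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{T_{\mathrm r}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf What a Poincar\'e recurrence chart measures: limit laws and a calibrated tool to map chaotic diffusion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Poincar\'e recurrence method (PRM) of Shevchenko, Rollin, Melnikov and Lages infers local diffusion rates from first recurrence times through an order-of-magnitude estimate. We replace this estimate by theorems. We consider strongly twisting area-preserving maps with kick size $\delta$ and an arbitrary smooth positive diffusion profile $D(y)$, including the standard map. We find the limit law of the recurrence time to a square of side $\eps$ for every relation between $\eps$ and $\delta$. The law does not depend on $D$ if $\eps\ll\delta$ or $\eps\gg\delta^{2/3}$. In the window $\delta\ll\eps\ll\delta^{2/3}$, the recurrence time is $4D(y)/\eps^4$ times a universal random variable, so it \emph{grows} with the diffusion rate. This yields an inversion formula for $D(y)$ with an explicit error bound. For general measure-preserving systems with any number of actions, we show that a truncated mean recurrence time determines the local diffusion tensor whenever the actions have a diffusion limit with bounded second moments.
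\end{abstract}

\section*{Introduction}

Chaos indicators tell whether an orbit is chaotic, whereas applications often ask how fast it diffuses. Shevchenko, Rollin, Melnikov and Lages \cite{SRML} proposed to answer the second question with the \emph{Poincar\'e recurrence method} (PRM). At each node of a grid one records the first time $\Tr$ at which the orbit re-enters a small box around that node. They interpret $\Tr$ as a local diffusion time, and $1/\Tr$ as a measure of the local diffusion rate, on the basis of the estimate
\begin{equation}\label{old}
\tau\sim(\Delta y)^2/D ,
\end{equation}
where $\tau$ is a mean recurrence time and $\Delta y$ a characteristic distance. The estimate specifies neither $\Delta y$ nor the role of the box size. Our aim is to determine when the chart measures $D$, and to obtain $D$ from it with the correct constant and a proved error.

Section~1 reviews earlier work. Section~2 states the results and the resulting algorithms, first for twist maps and then for general systems. Section~3 contains the proofs. The scope of the results is discussed in Section~4, and Section~5 gives a summary.

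\section{Methods relating recurrences to diffusion}

In a bounded phase space, Kac's lemma \cite{Kac} says that the mean return time to a box is the volume swept by the box divided by its own volume. No transport coefficient enters. For small boxes in rapidly mixing systems, the rescaled return time is typically exponential \cite{Sau}.

Chirikov \cite{Chi} treated returns to a line in the standard map by a diffusion approximation with a fitted boundary correction. He found a $t^{-1/2}$ decay followed by an exponential one. Shepelyansky \cite{She} extracted a global diffusion rate from the exponential decay. The Shannon entropy technique \cite{BC} estimates diffusion from the occupation of cells. These approaches rest on approximations tested numerically.

The closest rigorous results concern extensions of hyperbolic systems. P\`ene and Saussol \cite{PS09} treated $\mathbb Z^2$-extensions. Yassine \cite{Yas} proved that in $\mathbb Z$-extensions of subshifts the rescaled return time converges to $\mathcal E^2/\mathcal N^2$, with $\mathcal E$ exponential and $\mathcal N$ an independent Gaussian. Up to scale, this is the law in our window. P\`ene and Saussol \cite{PS23} found several regimes for $T,T^{-1}$ transformations. In all these systems an autonomous base drives a homogeneous walk, so there is no diffusion profile to chart.

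We borrow three ideas. The first is the technique of standard pairs, applied to the standard map by Blumenthal, De Simoi and Zhang \cite{BDZ}. The second is the Green function formula for a partially absorbing trap \cite{SLW}. The third is the counting of visited sites by last visits \cite{DE}, used for processes with stationary increments by Aurzada, Guillotin-Plantard and P\`ene \cite{AGP}.

\section{The calibrated Poincar\'e recurrence method}

\subsection{Basics}

Let $\mathbb T=\mathbb R/\mathbb Z$, and fix a smooth function $a>0$ on $\mathbb T$. For small $\delta>0$ and a positive integer $L$, consider the map $f$ of $\mathbb T^2$ given by
\begin{equation}\label{map}
y'=y+\delta a(y')\sin2\pi\theta,\qquad
\theta'=\theta+Ly'+\frac{\delta}{2\pi}\frac{da}{dy}(y')\cos2\pi\theta .
\end{equation}
It is symplectic, with generating function $\theta y'+Ly'^2/2+\delta a(y')\cos(2\pi\theta)/2\pi$. Put $K=\delta L$. For $a\equiv1$, it is the standard map with parameter $2\pi K$, taken on $L$ cells. With the convention $\langle(\Delta y)^2\rangle=2Dn$, the quasilinear diffusion coefficient is
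\[
D(y)=\delta^2a(y)^2/4 .
\]

The recurrence box is centred at the node $(\theta_0,y_0)$ and has width $p$ in $\theta$ and height $h$ in $y$. The time $\Tr\ge1$ is the first return to this box, exactly as in \cite{SRML}.

We fix $y_0$ and take $\theta_0$ uniformly distributed on a fixed arc $A$. Brackets denote the corresponding average. Constants $C,c$ and implied constants depend only on $a$ and $|A|$. Throughout, $\delta\le c$ and $K\ge C$.

\subsection{The case of twist maps}

For $\lambda>0$, let $g$ be the periodic solution of
\begin{equation}\label{green}
\lambda g-(Dg')'=\delta_{\rm Dirac}(y-y_0).
\end{equation}
Put
\[
G=g(y_0),\qquad \kappa=ph,\qquad \omega=p+ph^2/\delta^2 .
\]

\begin{theorem}\label{t1}
For all $y_0$, all $0<p,h\le1/2$ and all $0<\lambda\le1$,
\begin{equation}\label{main}
\left|\big\langle(1+\lambda)^{-\Tr}\big\rangle-\frac{\kappa G}{1+\kappa G}\right|
\le C\left(\omega^{1/3}+\delta+\sqrt\lambda+\frac1{\lambda\sqrt K}\right).
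\end{equation}
Here $G$ may be replaced by $1/(2\sqrt{\lambda D(y_0)})$ with an additional error $C\delta/\sqrt\lambda$. It may be replaced by $1/\lambda$ with an additional error $C\lambda/\delta^2$.
\end{theorem}

For square boxes we obtain a complete classification. Below, $\Rightarrow$ denotes convergence in law, and $\mathcal E$ is exponential with mean one.

\begin{theorem}\label{t2}
Fix $y_0$. Let $p=h=\eps\to0$, $\delta\to0$ and $K\eps^4\to\infty$.
\begin{enumerate}
\item[(i)] If $\eps\gg\delta^{2/3}$, then $\eps\Tr\Rightarrow\mathcal E$.
\item[(ii)] If $D(y_0)/\eps^3\to b\in(0,\infty)$, then, with $\alpha=\frac12\sqrt{(1+s)/b}$,
\[
\langle e^{-s\eps\Tr}\rangle\to\frac1{1+s}\left(1-\frac1{\cosh\alpha+\sqrt{1+1/s}\,\sinh\alpha}\right),\qquad s>0 .
\]
\item[(iii)] If $\delta\ll\eps\ll\delta^{2/3}$, then
\begin{equation}\label{law}
\frac{\eps^4\Tr}{4D(y_0)}\Rightarrow Z,\qquad \mathbb P(Z>t)=e^t\operatorname{erfc}\sqrt t .
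\end{equation}
\item[(iv)] If $\eps/\delta\to r\in(0,\infty)$, then $\langle e^{-s\eps^2\Tr}\rangle\to r^2\Gamma/(1+r^2\Gamma)$. Here $\Gamma$ is the value $G$ for equation \eqref{green} with $sr^2$ and $a^2/4$ in place of $\lambda$ and $D$.
\item[(v)] If $\eps\ll\delta$, then $\eps^2\Tr\Rightarrow\mathcal E$.
\end{enumerate}
\end{theorem}

In cases (i) and (v), all profiles $D$ give the same limit, so the window cannot be enlarged beyond its two endpoints. In case (iii), the ratio of the median recurrence times at heights $y_1$ and $y_2$ tends to $D(y_1)/D(y_2)$. Thus $1/\Tr$ ranks the regions in the \emph{reverse} order of their diffusion rates.

\subsection{Implementation for twist maps}

Choose $N$ independent nodes $\theta_0\in A$ at height $y_0$. Let $\hat u$ be the sample mean of $(1+\lambda)^{-\Tr}$. The value to be charted is
\begin{equation}\label{est}
\widehat D(y_0)=\frac{\kappa^2}{4\lambda}\left(\frac1{\hat u}-1\right)^2 .
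\end{equation}

\begin{corollary}\label{c1}
Let $p=h=\eps=\delta^{8/9}$, $\lambda=\eps^4/\delta^2$ and $K\ge\delta^{-4}$. For every $y_0$ and $0<t\le c\sqrt N$, with probability at least $1-2e^{-2t^2}$,
\[
\big|\widehat D(y_0)/D(y_0)-1\big|\le C\big(\delta^{2/9}+t/\sqrt N\big).
\]
This remains true if each orbit is stopped after $\lceil2\delta^{-14/9}\log(1/\delta)\rceil$ iterations.
\end{corollary}

The integration time is thus much shorter than the global diffusion time $\delta^{-2}$.

\subsection{The case of a general phase space}

For general systems we replace the box centred at the node by the cell of a fixed grid that contains the node.

Let $F$ preserve a $\sigma$-finite measure $\mu$ on $X$. The phase space may be non-bounded, and escapes are allowed. Let $\xi$ be a real observable with $|\xi\circ F-\xi|\le\beta$. Fix a measurable set $U\subset X$, which serves as a window in the remaining variables; $U=X$ is allowed. Fix also a thickness $h$ and an integer $m\ge0$ with $(2m+1)\beta<h$. The cells are
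\[
U\cap\{jh\le\xi<(j+1)h\},\qquad j\in\mathbb Z .
\]
For $x\in U$, let $\tau(x)\le\infty$ be the first return time to the cell of $x$. Let $E$ be the set of points that avoid $U$ at all times $0,\dots,m$.

Take a bounded integrable weight $\varphi\ge0$, which selects a pixel of the chart. For the segment $x,\dots,F^{n-1}x$, let $R_n$ be the maximum of $\xi$ minus its minimum, and let $\Lambda_n$ be the number of points in $E$. Put $\Omega_n=\max_{k<n}|\varphi\circ F^k-\varphi|$.

\begin{theorem}\label{t3}
For every $n\ge1$,
\[
\left|h\int_U\varphi\min(\tau,n)\,d\mu-\int\varphi R_n\,d\mu\right|
\le\int\big[h(2+\Lambda_n)\varphi+(R_n+2h)\Omega_n\big]d\mu .
\]
\end{theorem}

Now consider a family of such systems with probability measures $\mu$ and actions $I:X\to\mathbb R^d$ satisfying $|I\circ F-I|=O(\delta)$. Take $\xi=\nu\cdot I$ for a unit vector $\nu$. Let $\delta\to0$ and $n\to\infty$ with $\delta^2n\to0$, and assume the following.
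\begin{enumerate}
\item[(H1)] The pair $\big(I,\ (I\circ F^{[nt]}-I)/(\delta\sqrt n)\big)$, $0\le t\le1$, converges in law to $\big(I_*,(2\mathcal D)^{1/2}W(t)\big)$ in the uniform topology. Here $\mathcal D$ is a random nonnegative symmetric matrix, and $W$ is a standard Brownian motion independent of $(I_*,\mathcal D)$.
\item[(H2)] $\int\max_{k\le n}|I\circ F^k-I|^2d\mu=O(\delta^2n)$.
\item[(H3)] $h(1+n\mu(E))=o(\delta\sqrt n)$.
\end{enumerate}
The first two conditions express that a local diffusion tensor $D=\delta^2\mathcal D$ exists. It may vanish on regular components. For $U=X$ the set $E$ is empty, and (H3) only restricts $h$.

\begin{corollary}\label{c2}
Under (H1)--(H3), for every bounded Lipschitz function $\phi\ge0$ on $\mathbb R^d$,
\[
\frac h{\delta\sqrt n}\int_U\phi(I)\min(\tau,n)\,d\mu\ \to\
\frac4{\sqrt\pi}\,\mathbb E\big[\phi(I_*)\sqrt{\nu\cdot\mathcal D\nu}\,\big].
\]
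\end{corollary}

\subsection{Implementation in the general case}

Let $\bar\tau$ be the weighted mean of $\min(\tau,n)$ over $U$, and let $p$ be the weighted fraction of the pixel occupied by $U$. The value to be charted is
\begin{equation}\label{est2}
\widehat D_\nu=\frac{\pi\,(ph\bar\tau)^2}{16\,n}.
\end{equation}
By Corollary~\ref{c2}, it is asymptotically the square of the pixel average of $\sqrt{\nu\cdot D\nu}$. If $\mathcal D$ is a continuous function of the action, then small pixels and $d(d+1)/2$ suitable directions $\nu$ give the whole tensor.

\section{Recurrence statistics and diffusion rates: proofs}

\subsection{Reduction to random phases}

Let $y'=Y(\theta,y)$ solve the first equation in \eqref{map}. The \emph{random-phase chain} is $y_{k+1}=Y(\theta_k,y_k)$, where $\theta_1,\theta_2,\dots$ are independent and uniform on $\mathbb T$. Let $\widetilde T$ be its first recurrence time from the node $(\theta_0,y_0)$.

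\begin{lemma}\label{l1}
For all $n,p,h,y_0$, we have $|\mathbb P(\Tr>n)-\mathbb P(\widetilde T>n)|\le CnK^{-1/2}$.
\end{lemma}

\begin{proof}
Put $\eta=K^{-1/2}$ and $\chi(\theta)=|\cos2\pi\theta|$. Call a graph $\gamma=\{(\theta,\psi(\theta)):0\le\theta<1\}$ \emph{standard} if $|\psi'|\le2/L$ and $|\psi''|\le\delta$. Call the values of $\psi$ its \emph{heights}. Let $\mathcal G=\{\chi\ge C_0\eta\}$, with $C_0$ a large constant. The complement of $\mathcal G$ has length $O(\eta)$, and
\begin{equation}\label{sum}
\int_{\mathcal G}\frac{d\theta}{K\chi^2}=O(\eta).
\end{equation}

\emph{Step 1: the image of a standard curve.} Write $f(\theta,\psi(\theta))=(\Theta(\theta),Y_\gamma(\theta))$, with $\Theta$ lifted to $\mathbb R$. Differentiating \eqref{map} gives
\[
\big(1-\delta a'(Y_\gamma)\sin2\pi\theta\big)Y_\gamma'=2\pi\delta a(Y_\gamma)\cos2\pi\theta+\psi' .
\]
Since $|\psi'|\le2\delta\eta^2$, on $\mathcal G$ we have
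\[
|Y_\gamma'|\asymp\delta\chi,\quad |Y_\gamma''|\le C\delta,\quad
\Theta'=LY_\gamma'+O(1),\quad|\Theta'|\asymp K\chi,\quad|\Theta''|\le CK .
\]
Cut $\mathcal G$ at the points where $\Theta$ is an integer. Each piece has length $O(1/(K\chi))=O(\eta)$, and $\chi$ varies on it by at most a factor of two if $C_0$ is large. All but boundedly many pieces are \emph{complete}, meaning that $\Theta$ maps them onto a unit interval.

The image of a complete piece is the graph of a function $\psi_1$ with
\[
\psi_1'=\frac{Y_\gamma'}{\Theta'}=\frac{1+O(\eta)}L,\qquad
\psi_1''=\frac{Y_\gamma''\Theta'-Y_\gamma'\Theta''}{\Theta'^3}=O(\delta\eta).
\]
It is therefore standard. On the piece, $\log|\Theta'|$ varies by $O(1/(K\chi^2))$. Hence normalized length is carried to a density $1+O(1/(K\chi^2))$. By \eqref{sum}, replacing all these densities by $1$ costs $O(\eta)$ in total.

\emph{Step 2: freezing the height.} Let $\bar y$ be a height of $\gamma$, let $S$ be an arc or the whole circle, and let $0\le v\le1$ be measurable. We claim that
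\begin{equation}\label{freeze}
\int_Sv(Y_\gamma(\theta))\,d\theta=\int_Sv(Y(\theta,\bar y))\,d\theta+O(\eta).
\end{equation}
Put $r(\theta)=(\psi(\theta)-\bar y)/(\delta a(Y_\gamma(\theta)))$, so that $|r|+|r'|\le C/K$. On $\mathcal G$ we have $1-|\sin2\pi\theta|\ge C_0^2/(2K)$. So we can solve
\[
\sin2\pi\tilde\theta=\sin2\pi\theta+r(\theta)
\]
on the same monotone branch of the sine. Then $Y_\gamma(\theta)=Y(\tilde\theta,\bar y)$ and $\cos^22\pi\tilde\theta=\chi^2+O(1/K)$. It follows that $\tilde\theta-\theta=O(\eta)$ and $d\tilde\theta/d\theta=1+O(1/(K\chi^2))$. Changing variables on each of the boundedly many intervals of $S\cap\mathcal G$, and using \eqref{sum}, proves \eqref{freeze}.

\emph{Step 3: induction.} Fix a box $B=U\times J$. Call a standard curve \emph{admissible} if its heights are all in $J$ or all outside $J$. Let $V_n(\gamma)$ be the $\theta$-measure of the points of $\gamma$ that avoid $B$ at times $0,\dots,n-1$. Let $v_n(y)$ be the corresponding probability for the chain started at height $y$ with a uniform phase. Put
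\[
e_n=\sup|V_n(\gamma)-v_n(\bar y)|,
\]
the supremum being over admissible curves and their heights. Then $e_0=0$.

For admissible $\gamma$, the set $S=\{\theta:(\theta,\psi(\theta))\notin B\}$ equals $\{\theta:(\theta,\bar y)\notin B\}$. Discard the incomplete pieces, those containing an endpoint of $U$, and those on which $Y_\gamma$ meets $\partial J$. There are boundedly many of them, because $Y_\gamma$ is monotone on each interval of $\mathcal G$. Each remaining piece has an admissible image, whose heights are the values of $Y_\gamma$ on that piece. By Step 1,
\[
\Big|V_n(\gamma)-\int_Sv_{n-1}(Y_\gamma(\theta))\,d\theta\Big|\le e_{n-1}+C\eta .
\]
By \eqref{freeze}, the integral is $v_n(\bar y)+O(\eta)$. Hence $e_n\le Cn\eta$.

\emph{Step 4: the box centred at the node.} Apply Step 1 to the line $y=y_0$. Keep the complete pieces that lie in $A$ and have admissible images; this loses length $O(\eta)$. The boxes centred at the points of one piece lie between two fixed boxes $U^-\times J$ and $U^+\times J$, with $|U^+\setminus U^-|\le C\eta$. For the chain, the probabilities of avoiding these two boxes for $n$ steps differ by at most $Cn\eta$. Apply Step 3 to both boxes and sum over the pieces.
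\end{proof}

Step 3 also applies with $B$ empty and a measurable weight $0\le v_0\le1$ at the final height; the first step of the induction is then just \eqref{freeze}. So the law of $y_n$ is within $CnK^{-1/2}$ of that of the chain in total variation. This justifies calling $D$ the diffusion coefficient of $f$ at times $n\ll\sqrt K$.

\subsection{The Green function}

\begin{lemma}\label{l2}
For $0<\lambda\le1$, we have $g>0$, $\lambda\int g=1$, and
\[
|g'|\le C\delta^{-2},\qquad \lambda G\le C(1+\sqrt\lambda/\delta),\qquad
\delta^3\int_{y\ne y_0}|g'''|\le C(\delta+\sqrt\lambda).
\]
Moreover, $\lambda G=1+O(\lambda/\delta^2)$. If $\delta/\sqrt\lambda\le c$, then $2\sqrt{\lambda D(y_0)}\,G=1+O(\delta/\sqrt\lambda)$.
\end{lemma}

\begin{proof}
Positivity follows from the maximum principle, and $\lambda\int g=1$ from integrating \eqref{green}. On the circle cut at $y_0$, the flux $Dg'$ increases by a total of $1$. It changes sign, since $g$ is periodic. Thus $|Dg'|\le1$, $\max g=G$ and $\int|g'|\le2G$.

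The bound on $g'$ gives $|g-G|\le C\delta^{-2}$, whence $\lambda G=1+O(\lambda/\delta^2)$. It also gives $g\ge G/2$ on an interval of length $\min(1,c\delta^2G)$. Together with $\lambda\int g=1$, this yields the stated bound on $\lambda G$.

Away from $y_0$,
\[
Dg''=\lambda g-D'g',\qquad Dg'''=\lambda g'-2D'g''-D''g' .
\]
Therefore $\int|g''|\le C\delta^{-2}$ and $\int|g'''|\le C\delta^{-2}(1+\lambda G)$.

Finally, put $D_0=D(y_0)$, $\ell=\sqrt{D_0/\lambda}$ and $v(y)=e^{-|y-y_0|/\ell}$, using the distance on the circle. Testing \eqref{green} against $v$ gives
\[
1=\int(\lambda gv+D_0g'v')+\int(D-D_0)g'v' .
\]
After integration by parts, the first integral is $2\sqrt{\lambda D_0}\,G\,(1+O(e^{-1/(2\ell)}))$. Since $|Dg'|\le1$, the second is at most $C\int|y-y_0||v'|\le C\ell$ in absolute value. As $\ell\asymp\delta/\sqrt\lambda$, the last claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{t1}}

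We may assume $\omega\le1$. Put $z=1/(1+\lambda)$. Since
\[
\mathbb Ez^T=1-(1-z)\sum_{n\ge0}z^n\,\mathbb P(T>n),
\]
Lemma~\ref{l1} allows us to replace $\Tr$ by $\widetilde T$ with error $C/(\lambda\sqrt K)$. We now fix $\theta_0$, and hence the box $B=U\times J$. Write $\bar a=\max a$.

\emph{Step 1: the equation.} Let $Pv(y)=\int v(Y(\theta,y))\,d\theta$. Its kernel is
\[
q(y,y')=\frac{1-\delta a'(y')s}{\pi\delta a(y')\sqrt{1-s^2}},\qquad s=\frac{y'-y}{\delta a(y')}\in(-1,1),
\]
and zero for $|s|\ge1$. Its adjoint is
\begin{equation}\label{adj}
P^*v(y)=\int_{-1}^1v\big(y-\delta a(y)s\big)\big(1-\delta a'(y)s\big)\frac{ds}{\pi\sqrt{1-s^2}} .
\end{equation}
In particular, $P1=P^*1=1$.

Let $u(y)\in[0,1]$ be the expectation of $z^k$, where $k\ge0$ is the first time in $B$ for the chain started at height $y$ with a uniform phase. Then $\mathbb Ez^{\widetilde T}=z\,u(Y(\theta_0,y_0))$. Conditioning on the first phase gives
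\begin{equation}\label{u}
(1+\lambda-P)u=\sigma,\qquad
\sigma(y)=\mathbf 1_J(y)\int_U\big[1+\lambda-u(Y(\theta,y))\big]d\theta .
\end{equation}
Note that $0\le\sigma\le2p\mathbf 1_J$.

\emph{Step 2: $u$ is nearly constant near the box.} Multiply \eqref{u} by $u$ and integrate. Since $P1=P^*1=1$,
\[
\tfrac12\iint q(y,y')\big(u(y')-u(y)\big)^2dy\,dy'\le\int u\sigma\le2\kappa .
\]
We have $q\ge c/\delta$ when $|y-y'|\le\frac12\delta\min a$. Cut the interval $|y-y_0|\le h/2+2\bar a\delta$ into $O(1+h/\delta)$ equal intervals $J_i$, of length between $\frac18\delta\min a$ and $\frac14\delta\min a$. Let $u_i$ be the mean of $u$ over $J_i$. The preceding inequality implies
\[
\sum_i\int_{J_i}(u-u_i)^2\le C\kappa,\qquad\sum_i(u_{i+1}-u_i)^2\le C\kappa/\delta .
\]
Since $\kappa/\delta\le\omega$, the Cauchy--Schwarz inequality gives
\[
(u_i-u_1)^2\le C(1+h/\delta)\kappa/\delta\le C\omega .
\]
Hence $\int_{J_i}|u-u_1|^3\le\int_{J_i}(u-u_1)^2\le C\delta\omega$ for every $i$.

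Let $|y-y_0|\le h/2+\bar a\delta$. The support of $q(y,\cdot)$ is covered by boundedly many $J_i$, and $\|q(y,\cdot)\|_{L^{3/2}}\le C\delta^{-1/3}$. H\"older's inequality gives $|Pu(y)-u_1|\le C\omega^{1/3}$. Using $u=z(Pu+\sigma)$, we obtain
\begin{equation}\label{flat}
u(y)=u_1+O(\zeta)\quad\text{for }|y-y_0|\le h/2+\bar a\delta,\qquad \zeta=\omega^{1/3}+\lambda .
\end{equation}
Consequently $\mathbb Ez^{\widetilde T}=u_1+O(\zeta)$ and $\sigma=p\mathbf 1_J\,(1-u_1+O(\zeta))$.

\emph{Step 3: the value of the constant.} Put $\rho=(1+\lambda-P^*)g$, so that $\int\rho=1$. For $|y-y_0|>\bar a\delta$, expand \eqref{adj} by Taylor's formula. The odd moments of $s$ vanish and its second moment is $1/2$, so
\[
\big|P^*g-g-(Dg')'\big|(y)\le C\delta^2\int_{|t|\le\bar a\delta}|g'''(y+t)|\,dt .
\]
By \eqref{green} and Lemma~\ref{l2}, the integral of $|\rho|$ over this region is $O(\delta+\sqrt\lambda)$. On the remaining interval $|\rho|\le\lambda G+C/\delta$, so the integral of $|\rho|$ there is $O(1)$. With \eqref{flat}, this gives
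\[
\int u\rho=u_1+\int(u-u_1)\rho=u_1+O(\zeta+\delta+\sqrt\lambda).
\]
On the other hand, $|g-G|\le Ch/\delta^2$ on $J$. So \eqref{u} gives
\[
\int u\rho=\int\sigma g=\kappa G\,(1-u_1+O(\zeta))+O(\omega).
\]
Equating the two expressions and dividing by $1+\kappa G$ proves \eqref{main}.

A small relative change of $G$ changes $\kappa G/(1+\kappa G)$ by at most a constant times that amount. The two replacements therefore follow from Lemma~\ref{l2}; they are trivial when the additional error is not small. \qed

\subsection{Proofs of Theorem~\ref{t2} and Corollary~\ref{c1}}

In cases (iii)--(v), $\kappa=\eps^2$ and $\omega=\eps+\eps^3/\delta^2\to0$.

In case (iii), take $\lambda=s\eps^4/(4D(y_0))$. Then $\lambda\to0$, $\delta/\sqrt\lambda\asymp\delta^2/\eps^2\to0$ and $\lambda\sqrt K\to\infty$. Theorem~\ref{t1} gives the limit $1/(1+\sqrt s)$, which is the Laplace transform of $Z$.

In cases (iv) and (v), take $\lambda=s\eps^2$. In case (iv), rescaling \eqref{green} gives $\delta^2G\to\Gamma$. In case (v), we may replace $G$ by $1/\lambda$, and the limit is $1/(1+s)$. The continuity theorem for Laplace transforms completes these three cases.

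In cases (i) and (ii), $D(y_0)/\eps^3\to b\in[0,\infty)$, so $\delta=O(\eps^{3/2})$. For $n=[t/\eps]$, Lemma~\ref{l1} again lets us use the chain. We have the identity
\[
\mathbb P(\widetilde T>n)=\mathbb E'\big[(1-\eps)^{\#\{1\le k\le n:\ y_k\in J\}}\big],
\]
where, under $\mathbb E'$, the phase $\theta_k$ is uniform outside $U$ when $y_k\in J$, and uniform on $\mathbb T$ otherwise.

Under this law the increments of $y_k$ are $O(\delta)$. For $k\ge1$ their conditional mean is $O(\delta^2+\delta\eps)$, and their conditional second moment is $2D(y_k)+O(\delta^3+\delta^2\eps)$. Also $|y_k-y_0|\le C\delta n\to0$. Thus the process $(y_{[t/\eps]}-y_0)/\eps$ has vanishing jumps and drift, and its predictable variance tends to $2bt$. By the martingale central limit theorem \cite[Theorem~7.1.4]{EK}, it converges to $\sqrt{2b}\,W(t)$.

The limit spends zero time at $\pm1/2$, so
\[
\mathbb P(\eps\Tr>t)\to\mathbb E\exp\Big(-\int_0^t\mathbf 1\{|\sqrt{2b}\,W(t')|<\tfrac12\}\,dt'\Big).
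\]
For $b=0$ this is $e^{-t}$. For $b>0$, the Feynman--Kac formula identifies the Laplace transform of the limit law with $w(0)$, where $w$ is the bounded $C^1$ solution of
\[
sw-bw''=\mathbf 1_{\{|x|<1/2\}}(1-w).
\]
Inside the interval, $w=1/(1+s)-c_1\cosh2\alpha x$. Outside it, $w=c_2e^{-|x|\sqrt{s/b}}$. Matching $w$ and $w'$ at $x=1/2$ gives (ii). \qed

\medskip
For Corollary~\ref{c1}, we have $\lambda=\delta^{14/9}$, $\omega^{1/3}\asymp\delta/\sqrt\lambda=\delta^{2/9}$ and $1/(\lambda\sqrt K)\le\delta^{4/9}$. Also $2\sqrt{\lambda D(y_0)}/\kappa=a(y_0)$. Theorem~\ref{t1} gives
\[
\big\langle(1+\lambda)^{-\Tr}\big\rangle=\frac1{1+a(y_0)}+O(\delta^{2/9}).
\]
By Hoeffding's inequality, $\hat u$ is within $t/\sqrt N$ of this mean with the stated probability. Stopping the orbits changes $\hat u$ by at most $\delta$. Substitution in \eqref{est} proves the claim. \qed

\subsection{Proofs of Theorem~\ref{t3} and Corollary~\ref{c2}}

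Let $N_n(x)$ be the number of distinct cells visited at times $0,\dots,n-1$. Time $k$ is the last visit to a cell exactly when $F^kx\in U$ and $\tau(F^kx)\ge n-k$. By invariance of $\mu$,
\[
\int\sum_{\text{last visits }k}\varphi(F^kx)\,d\mu
=\sum_{j=1}^n\int_{U\cap\{\tau\ge j\}}\varphi\,d\mu
=\int_U\varphi\min(\tau,n)\,d\mu .
\]
The sum on the left has $N_n$ terms, each within $\Omega_n$ of $\varphi(x)$. It therefore suffices to prove
\begin{equation}\label{count}
R_n-2h-h\Lambda_n\le hN_n\le R_n+2h .
\end{equation}
The upper bound is immediate. So is the lower bound if $n\le m$, since then $R_n<h/2$.

For $n>m$, consider the midpoints $(j+\frac12)h$ lying in the interval spanned by $\xi(F^kx)$, $k<n-m$. There are at least $R_{n-m}/h-1\ge R_n/h-3/2$ of them. Each is within $\beta/2$ of some $\xi(F^kx)$ with $k<n-m$, and different midpoints give different $k$. If $F^kx\notin E$, the orbit is in $U$ at one of the times $k,\dots,k+m$. At that time $\xi$ is within $(m+\frac12)\beta<h/2$ of the midpoint, so the corresponding cell is visited. At most $\Lambda_n$ midpoints fail this test, which proves \eqref{count}. \qed

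\medskip
For Corollary~\ref{c2}, take $\varphi=\phi(I)$. By invariance, $\int\Lambda_n\,d\mu=n\mu(E)$. Both $R_n$ and $\Omega_n$ are bounded by a constant times $\max_{k\le n}|I\circ F^k-I|$. By (H2) and (H3), the error in Theorem~\ref{t3} is
\[
O\big(h+hn\mu(E)+\delta^2n+h\delta\sqrt n\big)=o(\delta\sqrt n).
\]
By (H2), $R_n/(\delta\sqrt n)$ is uniformly integrable, so (H1) gives convergence of the weighted means. The mean range of a standard one-dimensional Brownian motion on $[0,1]$ is $\sqrt{8/\pi}$ \cite{Fel}. Multiplying by $\sqrt{2\nu\cdot\mathcal D\nu}$ gives the stated constant. \qed

\section{Discussion}

Estimate \eqref{old} describes an excursion of prescribed extent $\Delta y$. A first recurrence to a box has no prescribed extent. In the window of Theorem~\ref{t2}, the diffusion length at the recurrence time is of order $D/\kappa$. Inserting this length in \eqref{old} gives $\Tr\sim D/\kappa^2$, in agreement with \eqref{law}. Faster diffusion carries the orbit away from the box before its phase has had enough trials to fall into it.

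The variable $Z$ is not concentrated and has infinite mean. A single node therefore gives $D$ only up to a random factor, which is why \eqref{est} averages a bounded statistic. Shrinking the box does not help, since for $\eps\ll\delta$ the limit law no longer involves $D$.

The two formulas \eqref{est} and \eqref{est2} are consistent. The tail $\mathbb P(Z>t)\sim(\pi t)^{-1/2}$ corresponds to $\kappa\bar\tau\sim4\sqrt{Dn/\pi}$, which is the constant of Corollary~\ref{c2}.

Theorems~\ref{t1} and~\ref{t2} assume neither ergodicity nor the absence of stability islands. They do require one action and a strong twist, and they concern times short compared with $\sqrt K$. They say nothing about algebraic tails caused by sticking.

Theorem~\ref{t3} needs no mixing or diffusion hypothesis, whereas Corollary~\ref{c2} assumes a diffusion limit. We do not prove such a limit for the H\'enon--Heiles or three-body systems considered in \cite{SRML}. No numerical tests are reported here.

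\section{Conclusions}

For strongly twisting maps, we have determined all limit laws of the PRM with square boxes. The chart measures the local diffusion coefficient in the window $\delta\ll\eps\ll\delta^{2/3}$, where the recurrence time is proportional to it. On either side beyond the endpoints of this window, the limit law is independent of $D$. Formula \eqref{est} recovers $D$ with a proved error bound. Formula \eqref{est2} extends the method to the diffusion tensor of systems with any number of actions that satisfy (H1)--(H3).

\end{document}
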